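\documentclass[10pt]{article}
\usepackage[margin=27truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\G}{\mathbb G}
\newcommand{\Sv}{\mathbb S}\newcommand{\I}{\mathbb I}
\newcommand{\HH}{\mathcal H}\newcommand{\VV}{\mathcal V}\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}\newcommand{\KK}{\mathcal K}\newcommand{\cA}{\mathcal A}
\newcommand{\sP}{\mathsf P}\newcommand{\sQ}{\mathsf Q}
\newcommand{\su}{\mathsf u}\newcommand{\sd}{\mathsf s}
\newcommand{\e}{\varepsilon}\newcommand{\n}{\mathrm n}\newcommand{\pD}{{\partial D}}
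\newcommand{\dv}{\operatorname{div}}\newcommand{\tg}{\mathrm{tan}}

\title{From friction type slip to Navier slip: the incompressible limit of stochastically forced compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the low Mach number limit of the stochastically forced compressible Navier--Stokes equations with slip of friction type, in any smooth bounded domain of $\R^3$ and for all dissipative martingale solutions. The limit is not the incompressible problem with the same boundary condition. Sound waves remain coupled to the flow through the wall, and arbitrarily weak noise removes the sticking threshold. For thermal noise of small correlation length we derive Navier's linear slip law from the threshold law, with an explicit coefficient.
\end{abstract}

\tableofcontents

\section{Introduction}
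This paper is concerned with the limit $\e\to0$ in the system
\begin{align}
&d\rho+\dv(\rho u)\,dt=0&&\text{in }(0,T)\times D,\label{ce}\\
&d(\rho u)+\big[\dv(\rho u\otimes u)+\e^{-2}\nabla p(\rho)\big]dt=\dv\Sv(\nabla u)\,dt+\rho\sum_kF_k\,dW_k&&\text{in }(0,T)\times D,\\
&(\rho,u)(0)=(1+\e\sigma_0,u_0)&&\text{in }D,\\
&u\cdot\n=0,\qquad|(\Sv\n)_\tg|\le g,\qquad(\Sv\n)_\tg\cdot u+g|u|=0&&\text{on }(0,T)\times\pD.\label{bc}
\end{align}
Here $D\subset\R^3$ is a bounded connected open set with smooth boundary and outer normal $\n$, the parameter $\e$ is the Mach number, and
\[
\Sv(\nabla u)=\mu\big(\nabla u+\nabla u^T-\tfrac23\dv u\,\I\big)+\lambda\dv u\,\I,\qquad p(\rho)=\rho^\gamma/\gamma,
\]
with $\mu>0$, $\lambda\ge0$ and $\gamma>3/2$. Condition \eqref{bc} is the slip condition of friction type. The fluid sticks to the wall wherever the tangential stress is below the constant threshold $g>0$.

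We take $u_0\in L^2(D)$, a function $\sigma_0\in L^\infty(D)$ of mean zero, and $\e\le1$ so small that $\rho(0)\ge1/2$. The $W_k$ are independent real Wiener processes. The deterministic vector fields $F_k=F_k(x)$, which may all vanish, satisfy
\begin{equation}\label{noise}
\sum_k\|F_k\|_{H^3(D)}^2<\infty,\qquad F_k\cdot\n=\partial_\n\dv F_k=0\quad\text{on }\pD.
\end{equation}

\subsection{Motivation and previous results}
Fujita \cite{Fuj94} introduced \eqref{bc} for incompressible fluids, and Kashiwabara \cite{Kas13} constructed strong solutions of the evolution problem. Weak solutions of the compressible problem were obtained by Ne\v casov\'a, Ogorza\l y and Scherz \cite{NOS23}. Tsuboya \cite{Tsu26} extended their theorem to stochastic forcing, and also treated Navier's linear law as a separate model. These existence theorems raise two questions. Is the compressible model consistent with Fujita's? And does a sticking threshold mean anything in a fluid subject to noise?

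For linear boundary conditions the incompressible limit is well understood. Lions and Masmoudi \cite{LM98,LM99} proved it for weak solutions; see \cite{DGLM99} for no-slip walls and \cite{FN17} for complete slip. Stochastic forcing was treated on the torus by Breit, Feireisl and Hofmanov\'a \cite{BFH16}. Sound waves may persist, and can be described by Schochet's filtering method \cite{Sch94,Mas01,Dan02}. In all these results, however, the solenoidal part of the velocity solves a closed system in which the sound does not appear.

That vibration softens dry friction is an old principle of mechanics and control theory, known as dithering \cite{ZS76,Ble00}. Artoni, Santomaso and Canu \cite{ASC09} used a particle subject to fluctuating forces to propose slip laws for granular flows. We know of no theorem of this kind for the Navier--Stokes equations. The rigorous derivations of Navier's law known to us start from wall roughness \cite{JM01,BFN10} or from kinetic theory \cite{MSR03}.

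We show that both questions have a negative answer at low Mach number. We identify the limit system and prove that noise leaves its wall law without a sticking threshold. We then show that thermal noise turns the first model of \cite{Tsu26} into incompressible flow with Navier slip.

\subsection{Notation}
\begin{description}\setlength{\itemsep}{0pt}
\item[$\|\cdot\|$, $(\cdot,\cdot)$] Norm and inner product of $L^2(D)$
\item[$H^1_\n$] Vector fields in $H^1(D)$ that are tangent to $\pD$
\item[$\sP$, $\sQ$] Helmholtz projections onto solenoidal tangential fields and onto gradients
\item[$\Delta_N^{-1}$] Inverse Neumann Laplacian, applied after subtracting the mean
\item[$e_j$, $\omega_j$, $\psi_j$] Orthonormal Neumann eigenfunctions with $-\Delta e_j=\omega_j^2e_j$, $\omega_j>0$, and $\psi_j=\nabla e_j/\omega_j$
\item[$L^p_tL^q_x$] The space $L^p(0,T;L^q(D))$
\end{description}

\subsection{Weak formulation and main results}
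We recall the notion of solution from \cite[Definition 1.1]{Tsu26}. Put $m=\rho u$ and
\[
H_\e=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\e^2\gamma(\gamma-1)},\quad E_\e=\int_D\Big(\frac{|m|^2}{2\rho}+H_\e\Big),\quad\mathcal D_\e=\int_D\Sv(\nabla u):\nabla u+g\int_\pD|u|.
\]
For a smooth field $\varphi$ tangent to $\pD$, the residual of the momentum equation is
\[
R_\varphi(t)=(m(t)-m(0),\varphi)-\int_0^t\big(\rho u\otimes u+\e^{-2}p\,\I-\Sv(\nabla u),\nabla\varphi\big)ds-\sum_k\int_0^t(\rho F_k,\varphi)\,dW_k.
\]

\begin{definition}\label{def1}
A \emph{dissipative martingale solution} of \eqref{ce}--\eqref{bc} consists of a stochastic basis carrying the $W_k$ and an adapted pair $(\rho,u)$ such that, almost surely:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(1)] $0\le\rho\in C_w([0,T];L^\gamma)$, $m\in C_w([0,T];L^{2\gamma/(\gamma+1)})$, $u\in L^2(0,T;H^1_\n)$, and the initial data are attained;
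\item[(2)] \eqref{ce} holds in the weak and in the renormalized sense, with test functions that need not vanish on $\pD$;
\item[(3)] for all $t\le T$, $\phi\in C_c^\infty([0,t))$ and smooth tangential $\varphi$,
\begin{equation}\label{mei}
\begin{aligned}
E_\e(t)+\int_0^t\mathcal D_\e\,ds\le{}&E_\e(0)+\frac12\sum_k\int_0^t\!\!\int_D\rho|F_k|^2+\sum_k\int_0^t(m,F_k)\,dW_k\\
&-\int_0^t\phi'R_\varphi\,ds+g\int_0^t\!\!\int_\pD|\phi\varphi|.
\end{aligned}
\end{equation}
\end{itemize}
\end{definition}
Under our assumptions such solutions exist by \cite[Theorem 1.3]{Tsu26}. Our theorems apply to all of them.

To describe the limit, let $\HH$ be the space of pairs $X=(\sigma,u)\in L^2(D)\times L^2(D;\R^3)$ with $\int_D\sigma=0$. It is the orthogonal sum of the solenoidal fields $v$, identified with $(0,v)$, and of the planes $\HH_j$ spanned by $(e_j,0)$ and $(0,\psi_j)$. We write $\sP X$ and $X_j$ for the components of $X$. The solution operator $\Theta_s$ of the acoustic equations
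\begin{equation}\label{ac}
\partial_s\sigma+\dv u=0,\qquad\partial_su+\nabla\sigma=0,\qquad u\cdot\n|_\pD=0
\end{equation}
fixes $\sP X$ and rotates $\HH_j$ by the angle $\omega_js$.

Let $\G$ be the closure of $\{(\omega_js)_j:s\in\R\}$ in $(\R/2\pi\mathbb Z)^{\mathbb N}$. It is a compact group, with Haar probability measure $d\theta$. It acts on $\HH$ by rotating each $\HH_j$ by $\theta_j$, and we write $\theta X=(\sd_\theta X,\su_\theta X)$. No assumption is made on resonances among the $\omega_j$. The action is continuous and isometric also on the subspaces $\VV$ and $\VV_3$ with norms
\[
\|X\|_\VV^2=\|\sP X\|_{H^1}^2+\sum_j\omega_j^2|X_j|^2,\qquad\|X\|_{\VV_3}^2=\|\sP X\|_{H^3}^2+\sum_j\omega_j^6|X_j|^2.
\]
By elliptic regularity, $\VV=\HH\cap(H^1\times H^1_\n)$ and $\VV_3\subset H^3\subset C^1(\overline D)$. By \eqref{noise}, $\sum_k\|(0,F_k)\|_{\VV_3}^2<\infty$.

On $\Sigma=\G\times\pD$ define the wall velocity $\TT X(\theta,x)=(\su_\theta X)(x)$. With $\odot$ the symmetrized tensor product, set
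\begin{align*}
a(X,\Phi)&=\int_\G\big(\Sv(\nabla\su_\theta X),\nabla\su_\theta\Phi\big)\,d\theta,\\
b(X,Y,\Phi)&=\int_\G\big(\su_\theta X\odot\su_\theta Y+\tfrac{\gamma-1}2\,\sd_\theta X\,\sd_\theta Y\,\I,\ \nabla\su_\theta\Phi\big)\,d\theta,\\
\langle\FF(X,\tau),\Phi\rangle&=-a(X,\Phi)+b(X,X,\Phi)+\int_\Sigma\tau\cdot\TT\Phi.
\end{align*}

\begin{definition}[Averaged system]\label{def2}
Let $X_0=(\sigma_0,u_0)$, and let $M\in C([0,T];\VV_3)$ with $M(0)=0$. A path $X\in C_w([0,T];\HH)\cap L^2(0,T;\VV)$ is a \emph{weak solution driven by $M$} if there is a tangential field $\tau$ on $(0,T)\times\Sigma$ with $|\tau|\le g$ such that, for all $t\le T$,
\begin{gather}
X(t)=X_0+\int_0^t\FF(X,\tau)\,ds+M(t)\quad\text{in }\VV^*,\label{av1}\\
\frac12\|X(t)-M(t)\|^2+\int_0^t\Big[a(X,X)+g\int_\Sigma|\TT X|+\langle\FF(X,\tau),M\rangle\Big]ds\le\frac12\|X_0\|^2.\label{av2}
\end{gather}
\end{definition}

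Fix a smooth nondecreasing $\chi$ with $\chi(r)=r$ for $r\le2$ and $\chi$ constant for $r\ge4$. Given solutions $(\rho_\e,u_\e)$, let $\beta_\e=(\chi(\rho_\e)-1)/\e$, let $\bar\beta_\e$ be its mean over $D$, and put
\[
U_\e(t)=\Theta_{-t/\e}(\beta_\e-\bar\beta_\e,u_\e),\qquad M_\e(t)=\sum_k\int_0^t\Theta_{-s/\e}(0,F_k)\,dW_k.
\]

\begin{theorem}\label{thmA}
Let $(\rho_\e,u_\e)$ be dissipative martingale solutions along a sequence $\e\to0$. Then the laws of $(U_\e,M_\e)$ on $L^2(0,T;\HH)\times C([0,T];\VV_3)$ are tight. If $(X,M)$ has one of the limit laws, then $M$ is a Wiener process with
\begin{equation}\label{cov}
\E\,\ell(M(t))^2=t\sum_k\int_\G\ell\big(\theta(0,F_k)\big)^2\,d\theta,\qquad\ell\in\VV_3^*,
\end{equation}
and almost surely $X$ is a weak solution driven by $M$.
\end{theorem}

In particular $\sP u_\e$ converges in law, along subsequences, to $v=\sP X$. Write $\su_\theta X=v+w_\theta$, so that $w_\theta$ is the acoustic velocity at phase $\theta$. By Lemma \ref{forms}(4) below, $v$ is a weak solution of
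\begin{equation}\label{ins}
\begin{gathered}
dv+[\dv(v\otimes v)-\mu\Delta v+\nabla\Pi]\,dt=d\,\sP M,\qquad\dv v=0\quad\text{in }D,\\
v\cdot\n=0,\qquad(\Sv(\nabla v)\n)_\tg=\int_\G\tau\,d\theta\quad\text{on }\pD.
\end{gathered}
\end{equation}
The wall stress in \eqref{ins} is determined by $v$ and $\sP M$, because every smooth tangential field on $\pD$ is the trace of a solenoidal one.

\begin{theorem}\label{thmB}
Let $X_0\in\VV$. There is $T_0>0$, depending on $X_0$ and $M$ only through their norms, such that all weak solutions driven by $M$ coincide on $[0,T_0]$. They belong to $C([0,T_0];H^{3/4}(D))$ and satisfy
\begin{equation}\label{pw}
\tau\cdot(v+w_\theta)+g|v+w_\theta|=0\quad\text{a.e. on }(0,T_0)\times\Sigma.
\end{equation}
\end{theorem}

So the friction law holds for the total velocity at each phase, and $v$ feels the averaged potential
\[
J_{t,x}(\xi)=g\int_\G|\xi+w_\theta(t,x)|\,d\theta,\qquad\xi\in T_x\pD,
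\]
in place of $g|\xi|$. The threshold in \eqref{bc} comes from the corner of $g|\xi|$. The next theorem says that noise removes all corners. Let $\Gamma_F$ be the set of $x\in\pD$ at which the vectors $\sQ F_k(x)$ span the tangent plane $T_x\pD$.

\begin{theorem}\label{thmC}
For almost every path of the Wiener process \eqref{cov}, every weak solution driven by it has the following properties.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(1)] For a.e. $(t,x)\in(0,T)\times\Gamma_F$, the function $J_{t,x}$ is $C^1$ and strictly convex, and $\nabla J_{t,x}$ is a homeomorphism of $T_x\pD$ onto the open disc of radius $g$.
\item[(2)] If $X_0\in\VV$, then a.e. on $(0,T_0)\times\Gamma_F$,
\[
(\Sv(\nabla v)\n)_\tg=-\nabla J_{t,x}(v)\qquad\text{and}\qquad|(\Sv(\nabla v)\n)_\tg|<g.
\]
If also the trace of $\sP u_0$ is not a.e. zero on $\Gamma_F$, then $v$ violates \eqref{bc} on a set of positive measure.
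\end{itemize}
\end{theorem}

\begin{remark}
Under \eqref{bc} a whole disc of stresses is compatible with sticking. In the limit only one is. The case $\Gamma_F=\pD$ needs just three noises: take $F_k=\eta\nabla\phi_k$, where $\phi_k=x_k$ and $\partial_\n\phi_k=\partial_\n\Delta\phi_k=0$ on $\pD$, and $\eta\ne0$ is arbitrarily small. In the incompressible equations this force would only change the pressure. Well-prepared data $\sigma_0=0$, $u_0=\sP u_0$ are allowed.
\end{remark}

The proofs meet two difficulties. The first is that the wall law is nonlinear, so the weak convergence of the sound waves to zero is of no use. We need their strong convergence after filtering. This includes the density, on which no diffusion acts. We obtain it from an equipartition identity (Section \ref{sec:lim}).

The second is that oscillation does not always smooth a corner. In a resonant domain the fluid could stick during a fixed fraction of each period. The friction term acts on the wall velocity at the same scale as the noise, so it cannot be treated as an ordinary drift. We show that its time increments are nevertheless $o(\sqrt h)$ on average, and hence cannot cancel those of a Brownian path (Section \ref{sec:thr}).

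\subsection{Application to the Navier slip boundary condition}
Let $\nu=\frac43\mu+\lambda$. In the fluctuating hydrodynamics of Landau and Lifshitz \cite{LL59}, the longitudinal part of the thermal force at temperature $\vartheta$ is $\sqrt{2\nu\vartheta}$ times the gradient of a scalar space-time white noise. We cut it off at length $\delta$:
\begin{equation}\label{thermal}
F_j=\sqrt{2\nu\vartheta}\;e^{-\delta^2\omega_j^2/2}\,\nabla e_j,\qquad\vartheta=12\pi^{3/2}A^2\delta^3.
\end{equation}
The parameter $A$ will turn out to be the root mean square of each component of the thermal velocity on the wall. For fixed $A$, the force tends to zero in distributions as $\delta\to0$.

\begin{theorem}\label{thmD}
Let $0\le\alpha<\infty$. Let $v_\alpha\in C([0,T];H^1_\n)$ solve the unforced incompressible Navier--Stokes equations with viscosity $\mu$ and Navier's condition
\[
(\Sv(\nabla v_\alpha)\n)_\tg+\alpha v_\alpha=0\quad\text{on }\pD.
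\]
Take $\sigma_0=0$, $u_0=v_\alpha(0)$, the noise \eqref{thermal}, and thresholds $g=g(A)>0$ such that
\[
\sqrt{\frac\pi8}\;\frac{g(A)}A\to\alpha\qquad\text{as }A\to\infty.
\]
Then, for any choice of dissipative martingale solutions and every $\eta>0$,
\[
\lim_{A\to\infty}\ \limsup_{\delta\to0}\ \limsup_{\e\to0}\ \mathbb P\big(\|\sP u_\e-v_\alpha\|_{L^2((0,T)\times D)}\ge\eta\big)=0.
\]
\end{theorem}

For $\alpha>0$ the threshold tends to infinity, and yet the limit flow slips, with slip length $\mu/\alpha$. A fixed threshold, however large, gives complete slip.

\begin{remark}
The limits in Theorem \ref{thmD} are iterated, and we prove no rates. As usual in three dimensions, uniqueness of the limit is obtained only while it is regular. For the pointwise wall law beyond $T_0$, see Remark \ref{alltimes}. We do not address strong solutions of \eqref{ce}--\eqref{bc} at fixed $\e$.
\end{remark}

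\section{Preliminaries}
\subsection{Elements of functional analysis}
\begin{lemma}\label{bohr}
Let $\mathcal B$ be a Banach space and $f\in L^1(0,T;C(\G;\mathcal B))$. Then $\int_0^Tf(t,\Theta_{t/\e})\,dt\to\int_0^T\int_\G f(t,\theta)\,d\theta\,dt$. Each coordinate $\theta_j$ is uniformly distributed.
\end{lemma}
\begin{proof}
By density it suffices to treat a function of $t$ times a character of $\G$. A nontrivial character has Haar mean zero and equals $e^{ics}$ at $\Theta_s$, with $c\neq0$. The Riemann--Lebesgue lemma applies. The characters $e^{in\theta_j}$, $n\ne0$, are nontrivial.
\end{proof}

Let $|X|_4$ be the norm of $(\theta X)(x)$ in $L^4(\G\times D)$. We use Korn's inequality \cite[Theorem 11.22]{FN17} in the form
\begin{equation}\label{korn}
\|u\|_{H^1}^2\lesssim(\Sv(\nabla u),\nabla u)+\|u\|^2.
\end{equation}

\begin{lemma}\label{forms}
Let $X,Y,\Phi\in\VV$.
\begin{itemize}\setlength{\itemsep}{0pt}
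\item[(1)] The form $a$ is symmetric and nonnegative, and $\|X\|_\VV^2\lesssim a(X,X)+\|X\|^2$.
\item[(2)] We have $|b(X,Y,\Phi)|\lesssim|X|_4|Y|_4\|\Phi\|_\VV$ and
\[
|X|_4\lesssim\|X\|^{1/4}\|X\|_\VV^{3/4},\qquad\|\TT X\|_{L^2(\Sigma)}+\|\su_\theta X\|_{L^3(\G\times D)}\lesssim\|X\|^{1/2}\|X\|_\VV^{1/2}.
\]
\item[(3)] We have $b(X,X,X)=0$, and hence $b(X,X,\Phi)=-2b(X,\Phi,X)$.
\item[(4)] If $\Phi=(0,\varphi)$ is solenoidal and $v=\sP X$, then $a(X,\Phi)=(\Sv(\nabla v),\nabla\varphi)$ and $b(X,X,\Phi)=(v\otimes v,\nabla\varphi)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\int_\G\su_\theta X\,d\theta=\sP X$ and $\int_\G\|\dv\su_\theta X\|^2d\theta=\frac12\sum\omega_j^2|X_j|^2$. With \eqref{korn} this gives (1). Item (2) follows from the usual interpolation and trace inequalities applied to $\theta X$.

For (3) and (4) we may assume $X\in\VV_3$. Let $(\sigma,u)=\Theta_sX$ and $w=u-v$. Since $w$ is a gradient, \eqref{ac} gives
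\begin{align*}
\big(u\otimes u+\tfrac{\gamma-1}2\sigma^2\I,\nabla u\big)&=\frac d{ds}\int_D\Big(\frac12\sigma|u|^2-\frac{\gamma-2}6\sigma^3\Big),\\
(w\otimes w,\nabla\varphi)&=-(w\dv w,\varphi)=\frac d{ds}(\sigma w,\varphi).
\end{align*}
The second identity is that of \cite{LM99}. Derivatives of bounded functions have time average zero, so by Lemma \ref{bohr} both left-hand sides have Haar mean zero. So do all terms linear in $w$. Polarization gives the rest of (3).
\end{proof}

Let $\cA$ be the self-adjoint operator on $\HH$ defined by $a$. It has compact resolvent. Put
\[
S(t)=e^{-t\cA},\qquad\KK f(t)=\int_0^tS(t-s)f(s)\,ds,\qquad\VV_{3/4}=[\HH,\VV]_{3/4}\subset H^{3/4}(D).
\]
The Sobolev, trace and spectral theorems give
\begin{equation}\label{sg}
|X|_4+\|\TT X\|_{L^2(\Sigma)}\lesssim\|X\|_{\VV_{3/4}},\qquad\|S(t)\|_{\VV^*\to\VV_{3/4}}\lesssim t^{-7/8}\quad(0<t\le T).
\end{equation}
The operator $\KK$ maps $L^2_t\VV^*$ into $L^2_t\VV\cap H^1_t\VV^*$. Moreover,
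\begin{equation}\label{cpt}
\KK:L^{16}(0,T;\VV^*)\to C([0,T];\VV_{3/4})\quad\text{is compact}.
\end{equation}
Indeed, on the spectral subspace $\{\cA>\Lambda\}$ the bound in \eqref{sg} gains a factor $e^{-\Lambda t/2}$, and $t^{-7/8}\in L^{16/15}(0,T)$.

\subsection{Elements of stochastic analysis}
\begin{lemma}\label{Mconv}
The processes $M_\e$ converge in law in $C([0,T];\VV_3)$ to the Wiener process \eqref{cov}.
\end{lemma}
\begin{proof}
Their increments are independent and Gaussian, and $\E\|M_\e(t)-M_\e(s)\|_{\VV_3}^4\lesssim|t-s|^2$. By Lemma \ref{bohr}, the covariance operators of the increments converge in trace norm.
\end{proof}

We write $\Delta_hf(t)=f(t+h)-f(t)$ for $t<T-h$, and $\Delta_hf(t)=0$ otherwise.

\begin{lemma}\label{brown}
Let $B$ be a Brownian motion in $\R^{2\times2}$ with invertible covariance, and let $\xi_n=2^{n/2}\Delta_{2^{-n}}B$. Almost surely,
\begin{equation}\label{young}
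\int_0^TG(t,\xi_n(t))\,dt\to\int_0^T\E\,G(t,B(1))\,dt
\end{equation}
for all bounded $G(t,\xi)$ measurable in $t$ and continuous in $\xi$. Fix a path satisfying \eqref{young}. If $f$ is any measurable function with $2^{n/2}\Delta_{2^{-n}}f\to0$ a.e. along a subsequence, then $\det(B(t)+f(t))\ne0$ for a.e. $t$.
\end{lemma}
\begin{proof}
Let $G=1_I(t)G_0(\xi)$ with $I$ an interval and $G_0\in C_0$. The integral in \eqref{young} has variance $O(2^{-n})$, because $\xi_n(t)$ and $\xi_n(s)$ are independent for $|t-s|>2^{-n}$. The Borel--Cantelli lemma gives \eqref{young} for a countable total family of such $G$. Thus $\xi_n$ generates a Young measure of full mass, which gives the general case. In particular $\xi_n$ is bounded in measure.

Suppose that $y=B+f$ has determinant zero on a set of positive measure. Then there are a set $N$ of positive measure and a polynomial $P$ of degree at most two with $P(y)=0$ and $\nabla P(y)\ne0$ on $N$. Indeed, take $P=\det$, or a coordinate if $y=0$ on $N$. Since $|N\setminus(N-2^{-n})|\to0$, Taylor's formula shows that $\nabla P(y)\cdot\xi_n\to0$ in measure on $N$ along the subsequence. This contradicts \eqref{young} for $G(t,\xi)=1_N(t)\min\{1,|\nabla P(y(t))\cdot\xi|\}$.
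\end{proof}

\section{Limit passage with respect to \texorpdfstring{$\e\to0$}{the Mach number}}
We prove Theorem \ref{thmA} in two stages.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[1.] We subtract $M_\e$, in the spirit of the pathwise energy inequality of \cite{FR02}. All remaining stochastic integrals then tend to zero.
\item[2.] We pass to the limit along deterministic sequences of sample paths.
\end{itemize}
We often drop the index $\e$ from $\rho$, $u$ and $m$.

\subsection{Uniform estimates}
Taking $\phi=0$ in \eqref{mei} gives $E_\e+\int_0^t\mathcal D_\e\le C+N_\e$. Here $N_\e$ is a continuous local martingale with $d\langle N_\e\rangle\le CE_\e\,dt\le C(1+|N_\e|)\,dt$. Stopping, Doob's inequality and Gronwall's lemma yield
\begin{equation}\label{en}
\E\Big[\sup_tE_\e+\int_0^T\mathcal D_\e\,dt\Big]\le C.
\end{equation}
On an event where the bracket is at most $K$, we have, with $\gamma_*=\min\{\gamma,2\}$ and for small $\e$,
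\begin{equation}\label{bds}
\|\rho-1\|_{L^\infty_tL^{\gamma_*}_x}\lesssim_K\e,\qquad\sup_t|\{|\rho-1|>\tfrac12\}|\lesssim_K\e^2,\qquad\|u\|_{L^2_tH^1_x}\lesssim_K1.
\end{equation}
The last bound follows from \eqref{korn} and $\|u\|^2\le2\int\rho|u|^2+|\{\rho<\frac12\}|^{2/3}\|u\|_{L^6}^2$.

Next replace $\phi$ by $s\phi$ in \eqref{mei} and let $s\to\pm\infty$. This gives
\[
\Big|\int_0^T\phi'R_\varphi\,dt\Big|\le g\|\phi\|_{L^1(0,T)}\|\varphi\|_{L^1(\pD)}.
\]
A bilinear form with this bound is represented by a tangential field $\tau_\e$ on $(0,T)\times\pD$ with $|\tau_\e|\le g$. Therefore
\begin{equation}\label{trac}
R_\varphi(t)=\int_0^t\!\!\int_\pD\tau_\e\cdot\varphi,
\end{equation}
first for a countable dense family of $\varphi$ and then for all tangential $\varphi\in C^1(\overline D)$.

Let $\sigma_\e=(\rho-1)/\e$. For $\Phi\in\VV_3$ and $\varphi=\su_{\Theta_{t/\e}}\Phi$, define $X_\e(t),\FF_\e(t)\in\VV_3^*$ by
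\begin{align*}
\langle X_\e,\Phi\rangle&=\big((\sigma_\e,m),\Theta_{t/\e}\Phi\big),\\
\langle\FF_\e,\Phi\rangle&=\big(\rho u\otimes u+(\gamma-1)H_\e\I-\Sv(\nabla u),\nabla\varphi\big)+\int_\pD\tau_\e\cdot\varphi.
\end{align*}
Finally, let $\varphi_\e=\nabla\Delta_N^{-1}\chi(\rho)$. The renormalized continuity equation gives
\begin{equation}\label{dphi}
\partial_t\varphi_\e=-\sQ(\chi(\rho)u)-\nabla\Delta_N^{-1}\big[(\chi'(\rho)\rho-\chi(\rho))\dv u\big]\in L^2_tL^6_x.
\end{equation}
Under \eqref{bds}, $\varphi_\e\to0$ in $L^\infty_tW^{1,q}_x$ for every $q<\infty$.

\begin{lemma}\label{path}
There are processes $r^1_\e$ with values in $\VV_3^*$ and $r^2_\e,r^3_\e$ with real values, all tending to zero in probability uniformly on $[0,T]$, such that
\begin{gather}
X_\e(t)=X_\e(0)+\int_0^t\FF_\e\,ds+M_\e(t)+r^1_\e(t),\label{p1}\\
\Big[E_\e-\langle X_\e,M_\e\rangle+\frac12\|M_\e\|^2\Big](t)+\int_0^t\big[\mathcal D_\e+\langle\FF_\e,M_\e\rangle\big]ds\le E_\e(0)+r^2_\e(t),\label{p2}\\
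(m,\varphi_\e)\Big|_0^T=\int_0^T\Big[(m,\partial_t\varphi_\e)+\big(\rho u\otimes u+\e^{-2}p\,\I-\Sv(\nabla u),\nabla\varphi_\e\big)+\int_\pD\tau_\e\cdot\varphi_\e\Big]dt+r_\e^3(T).\label{p3}
\end{gather}
\end{lemma}
\begin{proof}
Test \eqref{ce} and \eqref{trac} with $\Theta_{t/\e}\Phi$, first for $\Phi$ with finitely many acoustic components. Since
\begin{equation}\label{press}
p(\rho)-p(1)=\e\sigma_\e+\e^2(\gamma-1)H_\e,
\end{equation}
the terms of order $1/\e$ cancel by \eqref{ac}. This gives \eqref{p1} with
\[
\langle r^1_\e,\Phi\rangle=\sum_k\int_0^t\big((\rho-1)F_k,\su_{\Theta_{s/\e}}\Phi\big)\,dW_k.
\]

Put $z=\su_{\Theta_{t/\e}}M_\e$. It\^o's formula gives
\begin{align*}
d\langle X_\e,M_\e\rangle&=\Big[\langle\FF_\e,M_\e\rangle+\sum_k\int_D\rho|F_k|^2\Big]dt+\sum_k(m+\rho z,F_k)\,dW_k,\\
\tfrac12d\|M_\e\|^2&=\tfrac12\sum_k\|F_k\|^2dt+\sum_k(z,F_k)\,dW_k.
\end{align*}
Combining these with \eqref{mei} for $\phi=0$ gives \eqref{p2}, where
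\[
r^2_\e=-\sum_k\int_0^t((\rho-1)z,F_k)\,dW_k-\frac12\sum_k\int_0^t\!\!\int_D(\rho-1)|F_k|^2.
\]

Identity \eqref{p3} is \eqref{trac} tested with $\varphi_\e$, and $r^3_\e=\sum_k\int_0^t(\rho F_k,\varphi_\e)\,dW_k$. To justify it, first replace $\chi(\rho)$ by $e^{\kappa\Delta_N}\chi(\rho)$. The test function is then smooth in $x$ and absolutely continuous in $t$, so the product rule applies. Now let $\kappa\to0$. The pressure term converges by dominated convergence, because $p\in L^1$ and $e^{\kappa\Delta_N}\chi(\rho)$ is uniformly bounded. The term with $\partial_t\varphi_\e$ converges because $m\in L^2_tL^{6/5}_x$ and the Neumann semigroup is strongly continuous on $W^{1,6}$. The convective term converges because $\rho|u|^2\in L^1_tL^q_x$ with $1/q=1/\gamma_*+1/3<1$. The other terms are immediate.

By \eqref{en}, \eqref{bds} and Lemma \ref{Mconv}, the quadratic variations of the three stochastic integrals tend to zero in probability. So does the last term of $r^2_\e$.
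\end{proof}

\subsection{Asymptotic limit}\label{sec:lim}
\begin{proposition}\label{det}
Consider a sequence $\e\to0$, and for each $\e$ one sample path satisfying \eqref{dphi}--\eqref{p3}. Suppose that $\sup_tE_\e+\int_0^T\mathcal D_\e\le K$, that $M_\e\to M$ in $C([0,T];\VV_3)$, and that the $r^i_\e$ tend to zero uniformly. Then a subsequence of $U_\e$ converges in $L^2(0,T;\HH)$ to a weak solution driven by $M$.
\end{proposition}
\begin{proof}
\emph{Step 1: the limit path.} The $\FF_\e$ are bounded in $L^2_t\VV_3^*$. By \eqref{p1} and the Arzel\`a--Ascoli theorem, a subsequence satisfies
\begin{equation}\label{wk}
\langle X_\e(t),\Phi\rangle\to\langle X(t),\Phi\rangle\quad\text{uniformly in $t$ and in $\Phi$ in compact subsets of }\VV_3.
\end{equation}
Let $O_\e=\{|\rho-1|\le\sqrt\e\}$. Then
\begin{equation}\label{ess}
H_\e=\tfrac12\sigma_\e^2(1+O(\sqrt\e))\ \text{ on }O_\e,\qquad|\sigma_\e|\lesssim\sqrt\e\,H_\e\ \text{ off }O_\e.
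\end{equation}
Young's inequality therefore gives $\langle X_\e,\Phi\rangle\le E_\e+\frac12\|\Phi\|^2+o(1)$. Hence $X\in C_w([0,T];\HH)$ and
\begin{equation}\label{lsc}
\tfrac12\|X(t)\|^2\le\liminf E_\e(t)\quad\text{for every }t.
\end{equation}
Also $X(0)=X_0$ and $E_\e(0)\to\frac12\|X_0\|^2$. Put $(\sigma^\e,u^\e)=\Theta_{t/\e}X(t)$.

\emph{Step 2: strong convergence of the velocities.} Define $r\in[3,6)$ by $1/r'=1/\gamma_*+1/6$. By \eqref{bds}, $m-u_\e\to0$ in $L^2_tL^{r'}_x$. Complete the $\psi_j$ to an orthonormal basis of $L^2(D;\R^3)$ by smooth solenoidal fields. By \eqref{wk}, each coordinate of $u_\e-u^\e$ tends to zero in $L^2(0,T)$. The tails of the expansions are uniformly small in $L^2_tL^2_x$: for $u_\e$ by the $H^1$ bound, and for $u^\e$ because $X\in L^2_t\HH$. Thus $u_\e-u^\e\to0$ in $L^2_tL^2_x$.

It follows that $\sP X=\lim\sP u_\e\in L^2_tH^1_x$. By Lemma \ref{bohr},
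\[
\frac12\sum_{j\le N}\omega_j^2\int_0^T|X_j|^2dt=\lim\sum_{j\le N}\int_0^T(\dv u_\e,e_j)^2dt\le C.
\]
So $X\in L^2_t\VV$, and $u^\e$ is bounded in $L^2_tH^1_x$. Interpolation now gives
\begin{equation}\label{su}
u_\e-u^\e\to0\ \text{ in }L^2((0,T)\times\pD),\qquad\rho u_\e\otimes u_\e-u^\e\otimes u^\e\to0\ \text{ in }L^1_tL^1_x.
\end{equation}
For the second limit we also used $\rho\to1$ in $L^\infty_tL^{3/2}_x$.

\emph{Step 3: strong convergence of the densities.} Let $q_\e=\e^{-2}(p(\rho)-p(1))(\chi(\rho)-1)$. Then
\begin{equation}\label{q}
\beta_\e^2\lesssim H_\e\lesssim q_\e\ \text{ everywhere},\qquad q_\e=\sigma_\e^2(1+O(\sqrt\e))\ \text{ on }O_\e.
\end{equation}
By \eqref{press} and $\int_D\sigma_\e=0$,
\[
\e^{-2}(p,\dv\varphi_\e)=\int_Dq_\e-(\gamma-1)\,\e\bar\beta_\e\int_DH_\e=\int_Dq_\e+O(\e).
\]
The bracket in \eqref{dphi} is supported in $\{\rho>2\}$, so it tends to zero in $L^2_tL^q_x$ for every $q<2$. Hence $\partial_t\varphi_\e+\sQ u_\e\to0$ in $L^2_tL^r_x$. All other terms of \eqref{p3} tend to zero, since $\varphi_\e\to0$ in every $L^\infty_tW^{1,q}_x$. We obtain the equipartition identity
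\[
\lim\int_0^T\!\!\int_Dq_\e=\lim\int_0^T\|\sQ u_\e\|^2dt=\frac12\sum_j\int_0^T|X_j|^2dt=:\Lambda.
\]

By Lemma \ref{bohr}, $\iint|\sigma^\e|^2\to\Lambda$ as well. The functions $1_{O_\e}\sigma_\e-\sigma^\e$ are bounded in $L^2$, and their coordinates on the $e_j$ tend to zero by \eqref{wk} and \eqref{ess}. As $\sigma^\e$ has uniformly small tails, $\iint1_{O_\e}\sigma_\e\sigma^\e\to\Lambda$. Expanding the square gives
\[
\iint|1_{O_\e}\sigma_\e-\sigma^\e|^2+\iint_{O_\e^c}q_\e\to\Lambda-2\Lambda+\Lambda=0.
\]
By \eqref{ess} and \eqref{q}, this implies
\begin{equation}\label{sd}
\beta_\e-\sigma^\e\to0\ \text{ in }L^2_tL^2_x,\qquad H_\e-\tfrac12|\sigma^\e|^2\to0\ \text{ in }L^1_tL^1_x.
\end{equation}
In particular $U_\e\to X$ in $L^2_t\HH$.

\emph{Step 4: the equation and the energy inequality.} For $\psi\in L^1(0,T;C(\Sigma;\R^3))$, Lemma \ref{bohr} gives
\[
\limsup\Big|\int_0^T\!\!\int_\pD\tau_\e\cdot\psi(t,\Theta_{t/\e},x)\Big|\le g\|\psi\|_{L^1((0,T)\times\Sigma)}.
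\]
By separability, these integrals converge along a subsequence to $\int_0^T\int_\Sigma\tau\cdot\psi$, for some tangential $\tau$ with $|\tau|\le g$.

For $\Psi\in L^2_t\VV$ we claim that
\begin{equation}\label{visc}
\int_0^T\big(\Sv(\nabla u_\e),\nabla\su_{\Theta_{t/\e}}\Psi\big)\,dt\to\int_0^Ta(X,\Psi)\,dt.
\end{equation}
By density assume $\Psi\in L^2_t\VV_3$. Integration by parts and Step 2 allow us to replace $u_\e$ by $u^\e$, and then Lemma \ref{bohr} applies.

Now \eqref{su}, \eqref{sd}, \eqref{visc} and Lemma \ref{bohr} show that $\int_0^t\langle\FF_\e,\Psi\rangle\to\int_0^t\langle\FF(X,\tau),\Psi\rangle$ for $\Psi\in C([0,T];\VV_3)$. So \eqref{p1} yields \eqref{av1}, first in $\VV_3^*$ and then by density in $\VV^*$. Taking $\Psi=1_{(0,t)}X$ in \eqref{visc}, and using convexity and \eqref{su}, we find
\[
\int_0^t\Big[a(X,X)+g\int_\Sigma|\TT X|\Big]ds\le\liminf\int_0^t\mathcal D_\e\,ds.
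\]
Together with \eqref{lsc}, this turns \eqref{p2} into \eqref{av2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix $\eta>0$. By \eqref{en} and Lemmas \ref{Mconv} and \ref{path}, there are events of probability at least $1-\eta$ on which the bracket in \eqref{en} is at most $K$, the path $M_\e$ lies in a fixed compact set, and the remainders are bounded by numbers tending to zero. Let $S_\e$ be the set of values of $(U_\e,M_\e)$ on these events.

By Proposition \ref{det}, every sequence $z_i\in S_{\e_i}$ with $\e_i\to0$ has a subsequence converging to a pair $(X,M)$ in which $X$ is a weak solution driven by $M$. The set $S$ of all such limits is compact by a diagonal argument, and $\sup_{z\in S_\e}\operatorname{dist}(z,S)\to0$. Hence the laws are tight, and every limit law gives $S$ mass at least $1-\eta$. Lemma \ref{Mconv} identifies the law of $M$.
\end{proof}

\section{Well-posedness of the averaged system}
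The following relative energy estimate will be used for Theorem \ref{thmB} and again for Theorem \ref{thmD}.

\begin{proposition}\label{stab}
Let $X$ be a weak solution driven by $M$, with wall stress $\tau$. Let $T_1\le T$, and let $\tilde X\in L^2(0,T_1;\VV)$ satisfy $|\tilde X|_4\in L^8(0,T_1)$ and
\[
(\tilde X-M)'=\FF(\tilde X,\tilde\tau)+r,\qquad\tilde X(0)=X_0,
\]
where $|\tilde\tau|\le g$ and $r\in L^2(0,T_1;\VV^*)$. Then
\[
\sup_{t\le T_1}\|X-\tilde X\|^2\le C\exp\Big(C\int_0^{T_1}|\tilde X|_4^8\,dt\Big)\Big(\int_0^{T_1}\|r\|_{\VV^*}^2dt+\kappa\Big),
\]
with $C$ independent of $M$ and $g$, and
\[
\kappa=\int_0^{T_1}\!\!\int_\Sigma\big[(\tilde\tau-\tau)\cdot\TT\tilde X\big]_+\le\int_0^{T_1}\!\!\int_\Sigma\big(g|\TT\tilde X|+\tilde\tau\cdot\TT\tilde X\big).
\]
\end{proposition}
\begin{proof}
Put $Y=X-M$, $\tilde Y=\tilde X-M$ and $R=X-\tilde X$. Then $\tilde Y\in L^2_t\VV\cap H^1_t\VV^*$. By Lemma \ref{forms},
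\[
|b(X,X,\Phi)|\lesssim\|X\|^{1/4}\|X\|_\VV^{7/4}|\Phi|_4,
\]
and the coefficient of $|\Phi|_4$ lies in $L^{8/7}_t$. Mollifying $\tilde Y$ in time therefore justifies the product rule for $(Y,\tilde Y)$. Combining it with \eqref{av2} and the energy identity for $\tilde Y$, we get
\[
\frac12\|R(t)\|^2+\int_0^t\Big[a(X,X)+g\int_\Sigma|\TT X|+\langle\FF(X,\tau),\tilde X\rangle+\langle\FF(\tilde X,\tilde\tau)+r,R\rangle\Big]ds\le0.
\]
The terms in $a$ add up to $a(R,R)$. By Lemma \ref{forms}(3), those in $b$ add up to $b(R,R,\tilde X)$, whose modulus is at most $C|\tilde X|_4\|R\|^{1/4}\|R\|_\VV^{7/4}$. The boundary terms add up to
\[
\int_\Sigma\big(g|\TT X|+\tilde\tau\cdot\TT X\big)-\int_\Sigma(\tilde\tau-\tau)\cdot\TT\tilde X,
\]
where the first integral is nonnegative. Lemma \ref{forms}(1), Young's inequality and Gronwall's lemma finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
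Let $X$ be a weak solution. Regard its wall stress $\tau$ as given, and solve
\[
\tilde Y=S(t)X_0+\KK\big[-a(M,\cdot)+b(\tilde Y+M,\tilde Y+M,\cdot)+\TT^*\tau\big]
\]
in $C([0,T_0];\VV_{3/4})$. By \eqref{sg}, $\KK$ maps $L^\infty(0,T_0;\VV^*)$ into this space with norm $O(T_0^{1/8})$. The contraction principle applies, and since $|\tau|\le g$, the time $T_0$ does not depend on $\tau$.

Proposition \ref{stab} with $\tilde\tau=\tau$ shows that $X=\tilde Y+M$ on $[0,T_0]$. Thus $X-M$ satisfies the energy identity there. Subtracting it from \eqref{av2} gives
\[
\int_0^{T_0}\!\!\int_\Sigma(g|\TT X|+\tau\cdot\TT X)\le0,
\]
which is \eqref{pw}. If we now compare any other weak solution with $X$ in Proposition \ref{stab}, then $\kappa=0$. This proves uniqueness.
\end{proof}

\begin{remark}\label{alltimes}
Definition \ref{def1} contains the energy inequality only from time zero. Suppose that the compressible solutions also satisfy it from a.e. time $s$. In Proposition \ref{det} we have $E_\e\to\frac12\|X\|^2$ in $L^1(0,T)$. Hence, for a.e. $s$, the limit is a weak solution on $[s,T]$ with datum $X(s)\in\VV$, driven by $M-M(s)$. Theorem \ref{thmB} gives \eqref{pw} on an interval to the right of a.e. $s$. By Lebesgue's density theorem, \eqref{pw} and the wall law of Theorem \ref{thmC}(2) then hold for a.e. $t\in(0,T)$.
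\end{remark}

\section{Disappearance of the threshold}\label{sec:thr}
We first show that the wall velocity differs from the trace of the noise by a term with smaller increments.

\begin{lemma}\label{incr}
For every weak solution, $f=\TT(X-M)$ satisfies $\int_0^T\|\Delta_hf\|_{L^2(\Sigma)}\,dt=o(\sqrt h)$ as $h\to0$.
\end{lemma}
\begin{proof}
Let $\mathcal Y=L^{3/2}(\G\times D)\times L^2(\Sigma)$, and define $\iota:\mathcal Y\to\VV^*$ by
\[
\langle\iota(G_1,G_2),\Phi\rangle=\int_{\G\times D}G_1\cdot\su_\theta\Phi+\int_\Sigma G_2\cdot\TT\Phi.
\]
After integration by parts, \eqref{av1} reads $Y'+\cA Y=\iota G$ for $Y=X-M$, where
\[
G_1=\dv\big[\Sv(\nabla\su_\theta M)-\su_\theta X\otimes\su_\theta X-\tfrac{\gamma-1}2(\sd_\theta X)^2\I\big],\qquad G_2=\tau-\Sv(\nabla\su_\theta M)\n.
\]
Since $X\in L^2_t\VV$, we have $G\in L^1(0,T;\mathcal Y)$. Testing with the eigenfunctions of $\cA$ gives
\[
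f=\TT S(\cdot)X_0+k*G,\qquad k(t)=\TT S(t)\iota.
\]

Lemma \ref{forms}(2) and duality give $\|\TT S(t)\|_{\HH\to L^2(\Sigma)}+\|S(t)\iota\|_{\mathcal Y\to\HH}\lesssim t^{-1/4}$. Each time derivative costs a factor $t^{-1}$. So the first term of $f$ contributes $O(h^{3/4})$. Moreover $\|k(t)\|\lesssim t^{-1/2}$ and $\|k'(t)\|\lesssim t^{-3/2}$, whence
\[
\int_0^T\|\Delta_h(k*G)\|_{L^2(\Sigma)}\,dt\le C\sqrt h\,\|G\|_{L^1(0,T;\mathcal Y)}.
\]
For $G\in C_c^1((0,T);\mathcal Y)$ the left-hand side is $O(h)$. Such $G$ are dense in $L^1(0,T;\mathcal Y)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $x\in\Gamma_F$. Let $\theta^1,\theta^2,\theta^3\in\G$ be such that, for every $j$, the angles $\theta^1_j,\theta^2_j,\theta^3_j$ are distinct. By Lemma \ref{bohr}, almost every triple has this property. Consider the Brownian motion
\[
B(t)=\big(\su_{\theta^1}M-\su_{\theta^3}M,\ \su_{\theta^2}M-\su_{\theta^3}M\big)(t,x)\in(T_x\pD)^2\simeq\R^{2\times2}.
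\]

We claim that its covariance is invertible. Otherwise there are tangent vectors $\xi_1,\xi_2,\xi_3$, not all zero and with sum zero, such that $\ell(\Phi)=\sum_l\xi_l\cdot(\su_{\theta^l}\Phi)(x)$ has variance zero in \eqref{cov}. Then for all $k$ and $s$,
\[
0=\ell(\Theta_s(0,F_k))=\sum_\omega\sum_{l=1}^3\cos(\theta^l_\omega+\omega s)\,\xi_l\cdot F_{k,\omega}(x),\qquad F_{k,\omega}=\sum_{\omega_j=\omega}(F_k,\psi_j)\psi_j.
\]
Here $\theta_\omega$ is the common value of the $\theta_j$ with $\omega_j=\omega$, and the series converges uniformly in $s$. Taking the mean against $e^{-i\omega s}$, we see that the real numbers $c_l=\xi_l\cdot F_{k,\omega}(x)$ satisfy
\[
\sum_lc_le^{i\theta^l_\omega}=0,\qquad\sum_lc_l=0.
\]
Three distinct points of a circle are not collinear, so all $c_l$ vanish. Summing over $\omega$ gives $\xi_l\cdot\sQ F_k(x)=0$ for all $k$ and $l$. This contradicts $x\in\Gamma_F$, and the claim is proved.

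Property \eqref{young} is determined by countably many limits. By Fubini's theorem, for almost every path $M$ it therefore holds for a.e. $(\theta^1,\theta^2,\theta^3,x)$. Fix such a path and any weak solution driven by it. By Lemma \ref{incr}, $2^{n/2}\Delta_{2^{-n}}f\to0$ a.e. on $(0,T)\times\Sigma$ along a subsequence. Lemma \ref{brown} now shows that, for a.e. $(t,x)\in(0,T)\times\Gamma_F$, the three points $w_{\theta^l}(t,x)$ are collinear only for a null set of triples. Hence the law of $\theta\mapsto w_\theta(t,x)$ gives mass zero to every line in $T_x\pD$.

In particular this law has no atoms, so $J_{t,x}$ is $C^1$ with
\[
\nabla J_{t,x}(\xi)=g\int_\G\frac{\xi+w_\theta}{|\xi+w_\theta|}\,d\theta.
\]
The law is not carried by a line, so $J_{t,x}$ is strictly convex and $|\nabla J_{t,x}|<g$. For $|y|<g$, the function $J_{t,x}(\xi)-y\cdot\xi$ is coercive and has a minimum. Thus $\nabla J_{t,x}$ is a continuous bijection onto the open disc, and a homeomorphism by invariance of domain. This proves (1).

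Since $v+w_\theta\ne0$ for a.e. $\theta$, \eqref{pw} gives $\tau=-g(v+w_\theta)/|v+w_\theta|$. Integration in $\theta$ gives the wall law in (2). Finally, the trace of $v$ is continuous on $[0,T_0]$ with values in $L^2(\pD)$. If it is initially nonzero on $\Gamma_F$, then $v\ne0$ on a subset of $(0,T_0)\times\Gamma_F$ of positive measure. There $(\Sv(\nabla v)\n)_\tg\cdot v+g|v|>0$.
\end{proof}

\section{Limit passage with respect to \texorpdfstring{$\delta\to0$ and $A\to\infty$}{the thermal noise}}
We prove Theorem \ref{thmD} as follows.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[1.] We solve the incompressible equations with a Gaussian average of the friction law, and let $A\to\infty$.
\item[2.] For fixed $A$, we add to this solution the thermal sound and a corrector. Proposition \ref{stab} shows that every weak solution is close to the sum when $\delta$ is small.
\end{itemize}

\subsection{The Gaussian wall law}
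Let $\zeta$ be a standard Gaussian vector in the tangent plane. Put $J_*(\xi)=\E|\xi+\zeta|$ and $J_A(\xi)=g\,\E|\xi+A\zeta|$. The function $J_*$ is smooth and radial, its Hessian is bounded, and $\Delta J_*(0)=\E|\zeta|^{-1}=\sqrt{\pi/2}$. So its Hessian at zero is $\sqrt{\pi/8}$ times the identity. Consequently the maps $\nabla J_A(\xi)=g\nabla J_*(\xi/A)$ are Lipschitz uniformly for large $A$, vanish at zero, and converge pointwise to $\alpha\xi$.

\begin{lemma}\label{gauss}
For large $A$ there is a solenoidal $v_A\in C([0,T];\VV_{3/4})\cap L^2_t\VV$ such that
\[
v_A'=\FF(v_A,\tau_A),\qquad\tau_A=-\nabla J_A(v_A),\qquad v_A(0)=u_0.
\]
Moreover $v_A\to v_\alpha$ in $C([0,T];\VV_{3/4})$ as $A\to\infty$.
\end{lemma}
\begin{proof}
For solenoidal $v$, the functional $\mathcal N_A(v)=b(v,v,\cdot)-\TT^*\nabla J_A(v)$ vanishes on each $\HH_j$, because $\int_\G\su_\theta\Phi\,d\theta=0$ there. Also $S(t)$ preserves solenoidal fields. So we may solve $v=S(t)u_0+\KK\mathcal N_A(v)$ among such fields.

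By \eqref{sg}, $\mathcal N_A:\VV_{3/4}\to\VV^*$ is Lipschitz on bounded sets, uniformly in $A$. The field $v_\alpha$ solves the same equation with $\alpha v$ in place of $\nabla J_A(v)$. Its trace ranges in a compact subset of $L^2(\pD)$, so $\nabla J_A(v_\alpha)\to\alpha v_\alpha$ in $C([0,T];L^2(\pD))$. As long as $d(t)=\|v_A-v_\alpha\|_{\VV_{3/4}}\le1$, we therefore have
\[
d(t)\le o(1)+C\int_0^t(t-s)^{-7/8}d(s)\,ds.
\]
The singular Gronwall lemma gives both existence on $[0,T]$ and convergence.
\end{proof}

\subsection{The thermal sound}
Fix a large $A$. For the noise \eqref{thermal}, formula \eqref{cov} says that $\sP M=0$ and that the $M_j$ are independent planar Brownian motions with covariance $\nu\vartheta\omega_j^2e^{-\delta^2\omega_j^2}\I$. Let $\cA_0$ multiply $\HH_j$ by $\nu\omega_j^2/2$, and let $Z$ solve
\[
dZ+\cA_0Z\,dt=dM,\qquad Z(0)=0.
\]
This centered Gaussian process is smooth in $x$, its law is invariant under $\G$, and
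\[
\E\,Z_j(t)\otimes Z_j(s)=\vartheta e^{-\delta^2\omega_j^2}\big(e^{-\nu\omega_j^2|t-s|/2}-e^{-\nu\omega_j^2(t+s)/2}\big)\I.
\]
Since $\vartheta=12\pi^{3/2}A^2\delta^3$, Lemma \ref{heat} has the following consequences as $\delta\to0$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(Z1)] The variance of $(\theta Z)(t,x)$ is at most $CA^2$, uniformly in $\delta,t,\theta$ and $x\in\overline D$.
\item[(Z2)] For $t\ne s$, the covariance of $(\theta Z)(t,x)$ and $(\theta Z)(s,x)$ is $O(\delta^3|t-s|^{-3/2})$.
\item[(Z3)] For $t>0$ and $x\in\pD$, the vector $\TT Z(t,\theta,x)$ converges in law to $A\zeta$.
\end{itemize}

Put $\tilde\tau=-g(v_A+\TT Z)/|v_A+\TT Z|$, with value zero where the denominator vanishes, and
\[
\mathcal G=\big[\cA_0Z-a(Z,\cdot)\big]+2b(v_A,Z,\cdot)+b(Z,Z,\cdot)+\TT^*(\tilde\tau-\tau_A).
\]

\begin{lemma}\label{corr}
As $\delta\to0$, the corrector $N=\KK\mathcal G$ tends to zero in probability in $C([0,T];\VV_{3/4})$.
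\end{lemma}
\begin{proof}
For a tangential gradient $w$ and a tangential field $\varphi$, integration by parts gives
\[
(\Sv(\nabla w),\nabla\varphi)=\nu(\dv w,\dv\varphi)-2\mu\int_\pD((\varphi\cdot\nabla)\n)\cdot w.
\]
Averaging over $\G$, we find
\[
(\cA_0Z,\Phi)-a(Z,\Phi)=2\mu\int_\Sigma((\TT\Phi\cdot\nabla)\n)\cdot\TT Z.
\]
Thus $\mathcal G$ contains no derivative of $Z$. By (Z1), it is bounded in $L^{16}(\Omega\times(0,T);\VV^*)$. In view of \eqref{cpt}, it suffices to show that
\begin{equation}\label{lln}
\int_0^T\phi(t)\langle\mathcal G,\Phi\rangle\,dt\to0\quad\text{in probability}
\end{equation}
for every $\phi\in C[0,T]$ and $\Phi\in\VV_3$.

The first three terms of $\mathcal G$ have expectation zero. This is clear for the two linear terms. For the quadratic term, both $b$ and the law of $Z$ are invariant under $\G$, so
\[
\E\,b(Z,Z,\Phi)=\int_\G\E\,b(Z,Z,\theta\Phi)\,d\theta=\E\,b(Z,Z,\sP\Phi)=0
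\]
by Lemma \ref{forms}(4).

Each of these three terms is an integral over $(\theta,x)$ of a polynomial of degree at most two in $(\theta Z)(t,x)$, with deterministic square integrable coefficients. Fix $(\theta,x)$. By (Z1), (Z2) and Wick's formula, the covariance of the values of this polynomial at two different times tends to zero. By dominated convergence, so does the variance of its time integral. A second application of dominated convergence, in $(\theta,x)$, gives \eqref{lln} for these terms.

For the last term, (Z2) and (Z3) show that the values of $\TT Z$ at two different positive times converge in law to independent copies of $A\zeta$. The map $z\mapsto-g(v_A+z)/|v_A+z|$ is bounded and a.e. continuous, and its expectation at $z=A\zeta$ is $\tau_A$. Hence
\[
\E\,(\tilde\tau-\tau_A)(t,\theta,x)\otimes(\tilde\tau-\tau_A)(s,\theta,x)\to0\qquad(t\ne s),
\]
and the same argument applies.
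\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\tilde X=v_A+Z+N$. Then $\tilde X(0)=X_0$, and the definition of $\mathcal G$ gives
\[
(\tilde X-M)'=\FF(\tilde X,\tilde\tau)+r,\qquad r=-2b(v_A+Z,N,\cdot)-b(N,N,\cdot).
\]
By (Z1), \eqref{sg} and Lemma \ref{corr}, the quantity $\int_0^T|\tilde X|_4^8\,dt$ is bounded in probability as $\delta\to0$, and $r\to0$ in probability in $L^2_t\VV^*$. By the choice of $\tilde\tau$,
\[
g|\TT\tilde X|+\tilde\tau\cdot\TT\tilde X\le2g|\TT N|.
\]
Apply Proposition \ref{stab}, and recall that $\sP Z=0$. Every weak solution driven by $M$ satisfies
\[
\sup_t\|\sP X-v_A\|\le\varrho_\delta(M),
\]
where $\varrho_\delta(M)$ does not depend on the solution and tends to zero in probability.

Given $\eta>0$, Lemma \ref{gauss} shows that $\|v_A-v_\alpha\|_{L^2_tL^2_x}\le\eta/2$ for large $A$. Since $\sP U_\e=\sP u_\e$, Theorem \ref{thmA} and the portmanteau theorem give
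\[
\limsup_{\e\to0}\mathbb P\big(\|\sP u_\e-v_\alpha\|_{L^2_tL^2_x}\ge\eta\big)\le\mathbb P\big(\sqrt T\,\varrho_\delta(M)\ge\eta/2\big).
\]
The right-hand side tends to zero as $\delta\to0$.
\end{proof}

\appendix
\section{Appendix}
\subsection{The Neumann heat kernel at the boundary}
The following consequence of the method of images is classical. We include the argument to fix the constant.

\begin{lemma}\label{heat}
For $r>0$ and $x\in\overline D$,
\[
\sum_je^{-r\omega_j^2}\big(e_j(x)^2+|\psi_j(x)|^2\big)\le Cr^{-3/2}.
\]
For $x\in\pD$,
\[
\lim_{r\to0}r^{3/2}\sum_je^{-r\omega_j^2}\psi_j(x)\otimes\psi_j(x)=\frac{\I-\n\otimes\n}{12\pi^{3/2}}.
\]
\end{lemma}
\begin{proof}
The Neumann heat kernel satisfies $K_t(x,y)\le Ct^{-3/2}e^{-c|x-y|^2/t}$ for $t\le1$ \cite[Theorem 3.2.9]{Dav89}. The function $\ell^3K_{\ell^2t}(x_0+\ell x,x_0+\ell y)$ is the Neumann kernel of $(D-x_0)/\ell$. Local parabolic Schauder estimates, applied in $x$ and then in $y$, bound its derivatives uniformly in $x_0$ and small $\ell$, for $t$ in compact subsets of $(0,\infty)$. Hence $|\nabla_x\nabla_yK_t|\le Ct^{-5/2}$ for $t\le1$.

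If $x_0\in\pD$, the rescaled domains converge smoothly to a half-space as $\ell\to0$. Every limit of the kernels solves the Neumann problem there, has mass one, and obeys the Gaussian bound. It is therefore
\[
(4\pi t)^{-3/2}\big(e^{-|x-y|^2/4t}+e^{-|x-y^*|^2/4t}\big),
\]
where $y^*$ is the reflection of $y$. Thus $t^{5/2}\nabla_x\otimes\nabla_yK_t(x_0,x_0)\to(4\pi)^{-3/2}(\I-\n\otimes\n)$. Both assertions now follow from
\[
\sum_je^{-r\omega_j^2}\psi_j(x)\otimes\psi_j(x)=\int_r^\infty\nabla_x\otimes\nabla_yK_t(x,x)\,dt
\]
and the exponential decay, for large times, of the sums over the nonzero modes.
\end{proof}

\end{document}
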